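\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}

\title{An elementary proof of a generalized Castelnuovo-de Franchis inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Gonz\'alez-Alonso's lower bound for $h^{2,0}$ of a compact K\"ahler manifold without higher irrational pencils. Maximizing a quotient of two norms singles out a basis of holomorphic 1-forms, and the second derivative test shows that the required number of their products are linearly independent. This replaces all the projective geometry in the original proof, and also gives the generic exactness theorem on which that proof rests.
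\end{abstract}

\section{Introduction}

An irregular variety with few holomorphic 2-forms has many relations among the products of its 1-forms, and such relations can force it to be fibred. The model statement is the Castelnuovo-de Franchis inequality: a surface with no fibration onto a curve of genus at least 2 has $p_g\geq 2q-3$.

In higher dimension the relevant fibrations are the \emph{higher irrational pencils}, which Catanese \cite{Cat} and Ran \cite{Ran} detected through the vanishing of wedge products of 1-forms. Inequalities for the holomorphic Euler characteristic and the Hodge numbers were later obtained by Pareschi and Popa \cite{PP}, Lazarsfeld and Popa \cite{LP} and Lombardi \cite{Lom}. This note concerns the following theorem of Gonz\'alez-Alonso \cite[Theorem 1.1]{GA1}, whose cases $q\leq 2d$ go back to Causin and Pirola \cite{CP}.

\begin{thm}\label{main}
If a compact K\"ahler manifold $X$ of dimension $d$ and irregularity $q>0$ has no higher irrational pencil, then
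\[
h^{2,0}(X)\geq
\begin{cases}
\binom{q}{2} & \text{if } q\leq 2d-1,\\[2pt]
2(d-1)q-\binom{2d-1}{2} & \text{if } q\geq 2d.
\end{cases}
\]
\end{thm}

Put $V=H^0(X,\Omega^1_X)$. By the theorem of Catanese and Ran, the kernel of the product map $\psi_2:\bigwedge^2V\to H^0(X,\Omega^2_X)$ has no non-zero element of rank less than $2d$. The problem is to turn this into a bound for the rank of $\psi_2$. In \cite{GA1} one shows that $\psi_2$ induces a finite, hence generically unramified, morphism on a secant variety of the Grassmannian $Gr(2,V)$. A study of its differential then proves that a \emph{Grassmannian BGG complex} is generically exact. A second proof, under stronger hypotheses, is given in \cite{GA2}. If only the inequality is wanted, one can also imitate the classical argument for surfaces: compute the dimension of the secant variety, and apply the projective dimension theorem to it and $\mP(\ker\psi_2)$. This shortcut still leaves the work to the dimension theory of algebraic varieties.

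The proof given here starts from the same theorem of Catanese and Ran. After that it uses only linear algebra and two facts from calculus: a continuous function on a compact set has a maximum, and the Laplacian of a function is non-negative at a minimum. No dimension theory, finiteness or generic smoothness is involved. Among the bivectors $v$ of rank at most $2k$, where $k=d-1$, we take one that maximizes $\|v^k\|/\|\psi_2(v)\|^k$. It is built from $2k$ independent 1-forms, spanning a subspace $W$, and a single variation shows that $\psi_2$ is injective on the vector space $W\wedge V$. The bound is the dimension of this vector space.

The idea of proving injectivity on $W\wedge V$ comes from \cite{GA1}, as does the curve (\ref{curve}) along which we vary. Lemma \ref{rank} is in \cite{CP} and \cite{GA1}, and is reproved below. Taking second variations in complex directions at an extremum is a classical device, used for instance in Frankel's intersection theorem \cite{Fra}. What appears to be new is the extremal choice of $W$ and the resulting proof of Theorem \ref{inj}.

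\section{Notations and preliminaries}

Let $X$ be a connected compact K\"ahler manifold of dimension $d$, let $V=H^0(X,\Omega_X^1)$ and let $q=\dim V$. Products and powers are taken in the exterior algebra $\bigwedge V$. The passage to forms on $X$ is always written explicitly, by means of the maps
\[
\psi_n:\textstyle\bigwedge^nV\longrightarrow H^0(X,\Omega^n_X),
\]
which together form a homomorphism of algebras. For a subspace $W\subseteq V$, we write $W\wedge V\subseteq\bigwedge^2V$ for the span of the products $w\wedge\alpha$ with $w\in W$ and $\alpha\in V$.

\begin{df}[\cite{Cat}; see also \cite{PP}]
A \emph{higher irrational pencil} on $X$ is a surjective morphism $X\to Y$ with connected fibres, where $Y$ is normal, $0<\dim Y<d$, and the Albanese map of a smooth model of $Y$ is generically finite onto its image but not surjective.
\end{df}

The next theorem is the only geometric result that we quote. Here, as in \cite{GA1}, the hypothesis on pencils is used only through it.\footnote{Flatness is mentioned in the definition of a fibration in \cite{GA1}, but plays no role in the arguments there. We use the usual definition, for which Theorem \ref{GCdF} is proved.}

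\begin{thm}[{\cite[Theorem 1.14]{Cat}, \cite[Proposition II.1]{Ran}}]\label{GCdF}
If $X$ has no higher irrational pencil, then $\psi_n(w_1\wedge\cdots\wedge w_n)\neq0$ whenever $n\leq d$ and $w_1,\ldots,w_n\in V$ are linearly independent.
\end{thm}

The \emph{rank} of a bivector $v\in\bigwedge^2V$ is the rank of its skew-symmetric matrix in any basis of $V$. By the normal form of such matrices, the rank is even, and a bivector of rank $2s$ equals $a_1\wedge b_1+\cdots+a_s\wedge b_s$ for some linearly independent $a_1,b_1,\ldots,a_s,b_s$. Let $D_k$ be the set of bivectors of rank at most $2k$. It is stable under scalar multiplication, and it is closed because it is defined by the vanishing of minors. Its elements are exactly the sums
\begin{equation}\label{sum}
v=w_1\wedge w_2+\cdots+w_{2k-1}\wedge w_{2k},
\end{equation}
where the $w_j\in V$ are arbitrary, and for such a sum
\begin{equation}\label{power}
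v^k=k!\;w_1\wedge\cdots\wedge w_{2k}.
\end{equation}

\section{Extremal bivectors}

In this section we choose the subspace $W$. Fix an integer $k$ such that
\begin{equation}\label{hyp}
1\leq k\leq q/2\qquad\text{and}\qquad D_k\cap\ker\psi_2=\{0\},
\end{equation}
and fix arbitrary Hermitian inner products on $\bigwedge V$ and $H^0(X,\Omega_X^2)$.

\begin{df}
A bivector $v\in D_k\setminus\{0\}$ is \emph{extremal} if it maximizes on $D_k\setminus\{0\}$ the function
\[
F(v)=\frac{\|v^k\|^2}{\|\psi_2(v)\|^{2k}}.
\]
\end{df}

\begin{lem}\label{exist}
Extremal bivectors exist. If (\ref{sum}) is extremal, then $w_1,\ldots,w_{2k}$ are linearly independent.
\end{lem}

\begin{proof}
The function $F$ is continuous by (\ref{hyp}), so it has a maximum on the compact set of unit vectors of $D_k$. This is a global maximum because $F$ is invariant under scaling. By (\ref{power}), $F$ is positive exactly when the $w_j$ are independent. Since $2k\leq q$, the maximum is positive.
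\end{proof}

\section{Bounds on $h^{2,0}$}

All the bounds follow from the next statement.

\begin{thm}\label{inj}
Assume (\ref{hyp}). Let $v=w_1\wedge w_2+\cdots+w_{2k-1}\wedge w_{2k}$ be extremal, and let $W$ be the span of $w_1,\ldots,w_{2k}$. Then $\psi_2$ is injective on $W\wedge V$.
\end{thm}

\begin{proof}
Let $u\in W\wedge V$ satisfy $\psi_2(u)=0$. Write $u=\sum_{i=1}^k(\alpha_{2i-1}\wedge w_{2i}+w_{2i-1}\wedge\alpha_{2i})$ with $\alpha_j\in V$, and for $t\in\mC$ put
\begin{equation}\label{curve}
v_t=\sum_{i=1}^k(w_{2i-1}+t\alpha_{2i-1})\wedge(w_{2i}+t\alpha_{2i})=v+tu+t^2u'\ \in D_k.
\end{equation}
By (\ref{power}), $v_t^k$ is a polynomial in $t$ whose linear coefficient is
\[
\eta=k!\sum_{j=1}^{2k}w_1\wedge\cdots\wedge w_{j-1}\wedge\alpha_j\wedge w_{j+1}\wedge\cdots\wedge w_{2k}.
\]
Since $v$ is extremal, the polynomial in $t$ and $\bar t$
\[
g(t)=F(v)\,\|\psi_2(v_t)\|^{2k}-\|v_t^k\|^2
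\]
is non-negative and vanishes at $t=0$. Its coefficient of $t\bar t$, which is a quarter of its Laplacian at $0$, is therefore non-negative. But $\psi_2(v_t)=\psi_2(v)+t^2\psi_2(u')$, so the first term of $g$ is a polynomial in $t^2$ and $\bar t^{\,2}$. Hence the coefficient of $t\bar t$ in $g$ is $-\|\eta\|^2$, and $\eta=0$.

For each $j$ we now have
\[
0=w_j\wedge\eta=-k!\;\alpha_j\wedge w_1\wedge\cdots\wedge w_{2k},
\]
so $\alpha_j\in W$ by Lemma \ref{exist}. Thus $u\in\bigwedge^2W\subseteq D_k$, and (\ref{hyp}) gives $u=0$.
\end{proof}

\begin{cor}\label{bound}
If (\ref{hyp}) holds, then $h^{2,0}(X)\geq 2kq-\binom{2k+1}{2}$.
\end{cor}

\begin{proof}
Extend $w_1,\ldots,w_{2k}$ to a basis $w_1,\ldots,w_q$ of $V$. By Theorem \ref{inj}, the 2-forms $\psi_2(w_i\wedge w_j)$ with $i\leq2k$ and $i<j\leq q$ are linearly independent. There are $\sum_{i=1}^{2k}(q-i)=2kq-\binom{2k+1}{2}$ of them.
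\end{proof}

It remains to obtain (\ref{hyp}) from the absence of pencils.

\begin{lem}\label{rank}
If $X$ has no higher irrational pencil, then $D_{d-1}\cap\ker\psi_2=\{0\}$.
\end{lem}

\begin{proof}
Let $v=a_1\wedge b_1+\cdots+a_s\wedge b_s$ have rank $2s$, with $1\leq s\leq d-1$. Then
\[
v\wedge a_2\wedge\cdots\wedge a_s=a_1\wedge b_1\wedge a_2\wedge\cdots\wedge a_s
\]
is a product of $s+1\leq d$ independent 1-forms. Its image under $\psi_{s+1}$ is non-zero by Theorem \ref{GCdF}, so $\psi_2(v)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $q\leq2d-1$, every bivector has rank at most $2d-2$. Then $\psi_2$ is injective by Lemma \ref{rank}, and $h^{2,0}(X)\geq\binom q2$. Suppose that $q\geq2d$. For $d=1$ the claimed bound is $0$. For $d\geq2$, Lemma \ref{rank} shows that (\ref{hyp}) holds with $k=d-1$, and Corollary \ref{bound} gives the claim.
\end{proof}

\begin{rmk}
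Theorem \ref{inj} also gives \cite[Theorem 4.3]{GA1}, which states that under (\ref{hyp}) the complex
\[
0\longrightarrow\operatorname{Sym}^2W\longrightarrow W\otimes V\longrightarrow H^0(X,\Omega^2_X)
\]
is exact for general $W\in Gr(2k,V)$. Indeed, the kernel of the surjection $W\otimes V\to W\wedge V$ consists of the symmetric tensors in $W\otimes V$, and these form $\operatorname{Sym}^2W$. So the complex is exact precisely when $\psi_2$ is injective on $W\wedge V$. This is a maximal rank condition, hence Zariski open in $W$, and Theorem \ref{inj} provides a point where it holds.
\end{rmk}

\end{document}
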